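\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\eps{{\epsilon}}
\def\bR{{\mathbf R}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\one{{\mathbf 1}}
\def\St{{\mathrm{St}}}
\def\fm{{\mathfrak m}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\Step}[1]{\smallskip\noindent\underline{Step #1.}}

\begin{document}

\title[Delocalized Collision Integrals with Finite Mass and Energy]{Global Solutions and Local Conservation Laws\\ for Delocalized Collision Integrals\\ with Only Finite Mass and Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charles, Chen and Golse [arXiv:2412.16646] have written the collision integrals of dense gas theory in conservative form, and deduced local conservation laws for rapidly decaying classical solutions. We prove that every nonnegative initial datum with finite mass and energy on $\bR^3\times\bR^3$ launches a global solution for which the conservative form holds, together with the local conservation laws of mass, momentum, angular momentum and energy. There is no defect measure. We assume no smallness, regularity, higher moment, moment in the position variable or finite entropy. The result covers the Enskog-Boltzmann, soft sphere and Povzner-type equations, for which the solution is unique. It also covers the Enskog equation with an arbitrary bounded continuous density-dependent factor, for which no H Theorem is known. The main step is to show that collisions cannot accumulate in finite time.
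\end{abstract}

\maketitle

\section*{Introduction}

In the kinetic theory of dense gases, two colliding molecules have distinct centers, so that a collision carries momentum and energy from one point to another. The main theorem of Charles, Chen and Golse \cite{CCG} expresses this transfer by means of currents in phase space. It applies to continuous, rapidly decaying distribution functions, and it yields local conservation laws for as long as a classical solution of that kind exists.

The conserved densities, however, make sense as soon as the mass and the energy are finite. It is natural to ask whether the conservation laws hold in that generality, and for all time. There are two obstacles. First, the energy flux is cubic in the velocities, and is not controlled at any given time by the conserved quantities. Second, to our knowledge, no global solution has been constructed under these assumptions alone.

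We remove both obstacles for the four models which motivate \cite{CCG}, assuming in the case of the Enskog equation that the high density factor is bounded. Everything rests on one feature of delocalized collisions: the integral of the collision frequency along a straight line is bounded independently of the line. Hence a molecule, however fast, escapes all further collisions with a probability bounded from below. This controls the energy flux. A much stronger form of the same property takes the place of the H Theorem in the proof of global existence.

The paper is organized as follows. Section \ref{sec:Models} introduces the collision integrals, and section \ref{sec:Earlier} reviews earlier work. The results are stated in section \ref{sec:Main}, and their macroscopic form is given in section \ref{sec:Appli}. The currents are constructed in section \ref{sec:ProofCurrents}. Section \ref{sec:Cauchy} reduces global existence to the absence of accumulation of collisions, which is proved in sections \ref{sec:Tagged} and \ref{sec:NoAcc}.

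\section{Collision Integrals of Enskog Type}\label{sec:Models}

We write $(v|w)$ for the inner product of $\bR^3$, $\la v\ra:=(1+|v|^2)^{1/2}$, and $r_\pm:=\max(\pm r,0)$. Fix $R>0$ and a finite nonnegative Borel measure $b$ on $(0,R]$, with total mass $|b|$. A \textit{collision} is a point $c=(t,x,v,w,n,\sigma)$ with $n\in\mathbf S^2$ and $\sigma\in(0,R]$. We always set
\[
y:=x+\sigma n\,,\qquad u:=(v-w|n)\,,\qquad v':=v-un\,,\qquad w':=w+un\,.
\]
We study the Cauchy problem
\begin{equation}\label{Eq}
(\partial_t+v\cdot\nabla_x)f=\St[f,f]\,,\qquad f|_{t=0}=f_0\,,\qquad x,v\in\bR^3\,,
\end{equation}
where $\St[f,g]:=\St^+[f,g]-f\nu[g]$, with
\[
\begin{aligned}
\St^+[f,g](t,x,v)&:=\int Y(t,x,x-\sigma n)f(t,x,v')g(t,x-\sigma n,w')u_+\sigma^2b(d\sigma)dndw\,,
\\
\nu[g](t,x,v)&:=\int Y(t,x,x+\sigma n)g(t,x+\sigma n,w)u_+\sigma^2b(d\sigma)dndw\,.
\end{aligned}
\]
The factor $Y$ is bounded. Multiplying $b$ by a constant, we assume that
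\[
0\le Y(t,x,y)=Y(t,y,x)\le 1\,.
\]
We consider two cases. In case (P), $Y$ is a prescribed Borel function. In case (D), it depends on the density $\rho_f:=\int fdv$ through the formula
\begin{equation}\label{CaseD}
Y(t,x,y)=\mathcal Y\left(\rho_f(t,x),\rho_f(t,y),\rho_f(t,\tfrac{x+y}2)\right)\,,
\end{equation}
where $\mathcal Y:[0,\infty)^3\to[0,1]$ is continuous, and symmetric in its first two arguments. The examples listed in \cite{CCG} are obtained as follows.

\noindent
\underline{(1) Enskog-Boltzmann equation:} $b=\delta_{2r}$ and $Y=1$.

\noindent
\underline{(2) Soft spheres \cite{Cer83}:} $b$ is a regularization of $\delta_{2r}$, and $Y=1$.

\noindent
\underline{(3) Povzner-type equation:} $b$ has a continuous density, and $Y=1$.

\noindent
\underline{(4) Enskog equation with a bounded factor:} $b$ is a multiple of $\delta_{2r}$, and $Y$ is given by \eqref{CaseD}. This includes the standard Enskog equation, in which the density is evaluated at the point of contact.

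\smallskip
It is convenient to work with the \textit{collision measure}
\[
d\mu[f,g](c):=Y(t,x,y)f(t,x,v)g(t,y,w)u_+\sigma^2b(d\sigma)dndwdvdxdt\,.
\]
The substitution $(v,w,n)\mapsto(v',w',-n)$ gives the first of the two identities
\begin{equation}\label{Weak}
\int\St^+[f,g]\phi=\int\phi(t,x,v')d\mu[f,g]\,,\qquad\int f\nu[g]\phi=\int\phi(t,x,v)d\mu[f,g]\,.
\end{equation}
The \textit{exchange} of the two molecules, $(x,v,w,n)\mapsto(y,w,v,-n)$, preserves $u$, swaps $v'$ and $w'$, and maps $\mu[f,g]$ to $\mu[g,f]$.

For a function $h$ of $(x,v)$, or of $(t,x,v)$, we denote by $\|h\|$ the integral of $\la v\ra^2|h|$ in all its variables. Since $|v'|^2+|w'|^2=|v|^2+|w|^2$,
\begin{equation}\label{GainLoss}
\|\St^+[f,g]+\St^+[g,f]\|=\|f\nu[g]\|+\|g\nu[f]\|\qquad\text{for all }f,g\ge0\,.
\end{equation}

\section{Earlier Results on Currents and on the Cauchy Problem}\label{sec:Earlier}

Landau's representation of the Boltzmann collision integral as a divergence in $v$ was studied by Villani \cite{Villani}. Theorem 3.3 of \cite{CCG} extends it to delocalized collision integrals, and Chen \cite{Chen} treats the standard Enskog equation and Povzner's original equation. Both \cite{CCG} and \cite{Chen} assume continuity and rapid decay. As in the Enskog case of \cite{Chen}, we distribute the transfer along the segment joining the two centers. This device goes back to Irving and Kirkwood \cite{IK}, and we claim no novelty for the algebra behind our currents.

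For the Enskog equation with constant $Y$, Cercignani \cite{Cer88} obtained global solutions for data which are small in $L^1$; see also \cite{Jiang}. The closest result to ours is due to Arkeryd \cite{Arkeryd}. It gives global existence and uniqueness for large data when $Y$ is constant, and requires finite velocity moments of all orders. The norm $\int\sup_t|f(t,x+tv,v)|dxdv$ and the bilinear estimate of Lemma \ref{L-Cyl} below come from this $L^1$ theory.

Other large data results \cite{AC,EP,Pol1,Pol2} follow the weak compactness method of DiPerna and Lions \cite{DL}. They rely on an entropy bound, and therefore on finite initial entropy and on conditions on the collision kernel. No H Theorem has been established for the standard Enskog equation (see \cite{TSTH}). For related models with a smooth delocalization, Friesen, R\"udiger and Sundar \cite{FRS} prove uniqueness for hard potentials among solutions with exponential moments. By contrast, the preprint \cite{OAI} reports that uniqueness fails for the periodic hard sphere Boltzmann equation, even among locally conservative solutions with integrable collision terms.

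Two of our tools are also borrowed. The jump process attached to a solution goes back to Tanaka \cite{Tanaka}, and is studied for delocalized collisions in \cite{ARS}. The virial inequality is classical for finite systems of hard spheres: see for instance \cite{Illner}.

\section{Main Results}\label{sec:Main}

\subsection{Solutions with Finite Mass and Energy}

Throughout the paper, the only assumptions on the initial datum are
\begin{equation}\label{Data}
f_0\ge0\,,\qquad\|f_0\|=\int_{\bR^3\times\bR^3}(1+|v|^2)f_0(x,v)dxdv<\infty\,.
\end{equation}
We set $M:=\int f_0dxdv$, and discard the trivial case $M|b|=0$.

\begin{definition}\label{D-Sol}
A solution on $[0,T]$ is a function $0\le f\in L^\infty((0,T);L^1(\la v\ra^2dxdv))$ such that
\[
N(T):=\int_0^T\!\!\int f\nu[f]dxdvdt<\infty\,,
\]
and such that \eqref{Eq} holds in the sense of distributions. We then write $\mu:=\mu[f,f]$. A global solution is a solution on $[0,T]$ for every $T>0$.
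\end{definition}

Thus $N(T)$ is the number of collisions before time $T$. By \eqref{Weak}, its finiteness means that the gain and loss terms are integrable, with no weight.

\subsection{Currents}

Our first theorem provides the currents for every solution.

\begin{theorem}\label{T-Currents}
Let $f$ be a solution on $[0,T]$, and let $E:=e^{|b|(M+N(T))}\|f_0\|$. Then $f\in C([0,T];L^1(\la v\ra^2dxdv))$, the total mass, momentum and energy are constant, and, for all $A>0$,
\begin{equation}\label{Gain}
\|\St^+[f,f]\|=\|f\nu[f]\|\le E\,,\qquad\int_0^T\!\!\int_{|x|\le A}\int|v|^3fdvdxdt\le2AE\,.
\end{equation}
For $\chi(v)\in\{1,v_1,v_2,v_3,|v|^2\}$, one has
\begin{equation}\label{Div}
\chi\,\St[f,f]=\nabla_x\cdot\mathcal I_\chi+\nabla_v\cdot\mathcal J_\chi
\end{equation}
in the sense of distributions on $(0,T)\times\bR^3\times\bR^3$. The currents $\mathcal I_\chi\in L^1$ and $\mathcal J_\chi\in L^1_{loc}$ are defined by their action on test vector fields $\Phi$:
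\[
\begin{aligned}
\int(\mathcal I_\chi|\Phi)&:=\tfrac12\int\!\!\int_0^1(\chi(v')-\chi(v))\,(y-x|\Phi(t,x_s,v_s))\,dsd\mu\,,
\\
\int(\mathcal J_\chi|\Phi)&:=\tfrac12\int\!\!\int_0^1(\chi(v')-\chi(v))\,(w-v|\Phi(t,x_s,v_s))\,dsd\mu
\\
&\qquad+\int\!\!\int_0^1\chi(v')\,(un|\Phi(t,x,v-sun))\,dsd\mu\,,
\end{aligned}
\]
where $(x_s,v_s):=(1-s)(x,v)+s(y,w)$.
\end{theorem}

\subsection{Global Solutions}

The main result of this paper is that Theorem \ref{T-Currents} applies to all data, and for all time.

\begin{theorem}\label{T-Global}
In both cases (P) and (D), and for every $f_0$ satisfying \eqref{Data}, the Cauchy problem \eqref{Eq} has a global solution. In case (P), the solution is unique on every interval $[0,T]$.
\end{theorem}

Most of the work lies in the following statement. It uses nothing about $Y$ beyond symmetry and boundedness.

\begin{theorem}\label{T-NoAcc}
Let $T<\infty$, and let $f$ be a solution on $[0,T']$ for each $T'<T$. Then $\sup_{T'<T}N(T')<\infty$.
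\end{theorem}

\section{Application to the Macroscopic Balance Laws}\label{sec:Appli}

Define the collisional stress $\Pi$ and the collisional energy flux $Q$ by their action on test functions $\psi(t,x)$:
\[
\int\Pi\psi:=\tfrac12\int\!\!\int_0^1\sigma u\,n^{\otimes2}\psi(t,x_s)dsd\mu\,,\qquad\int Q\psi:=\tfrac14\int\!\!\int_0^1\sigma u(v+w|n)n\,\psi(t,x_s)dsd\mu\,.
\]
The rows of $\Pi$ are the vectors $-\int\mathcal I_{v_i}dv$, and $Q=-\frac12\int\mathcal I_{|v|^2}dv$. The matrix $\Pi$ is symmetric and nonnegative.

\begin{corollary}\label{C-Cons}
For every $f_0$ satisfying \eqref{Data}, each global solution satisfies
\[
\left\{
\begin{aligned}
&\partial_t\int fdv+\nabla_x\cdot\int vfdv=0\,,
\\
&\partial_t\int vfdv+\nabla_x\cdot\left(\int v^{\otimes2}fdv+\Pi\right)=0\,,
\\
&\partial_t\int\tfrac12|v|^2fdv+\nabla_x\cdot\left(\int\tfrac12v|v|^2fdv+Q\right)=0\,,
\end{aligned}
\right.
\]
in $\mathcal D'((0,\infty)\times\bR^3)$. All the densities and fluxes are locally integrable functions.
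\end{corollary}

Since the total stress is symmetric, the vector product of $x$ with the second equation is again a conservation law, namely that of angular momentum.

\section{Proofs of Theorem \ref{T-Currents} and Corollary \ref{C-Cons}}\label{sec:ProofCurrents}

\subsection{The Collision Frequency along Straight Lines}

For a function $g$ on $[0,T]\times\bR^6$ and $z=(x,v)$, set
\[
g^\sharp(t,z):=g(t,x+tv,v)\,,\qquad\bar g(z):=\sup_{0\le t\le T}|g^\sharp(t,z)|\,.
\]
Given $z=(x,v)$, $z_*=(x_*,w)$ and $\sigma>0$, there is at most one $(t,n)\in\bR\times\mathbf S^2$ such that
\begin{equation}\label{Cyl}
x_*+tw=x+tv+\sigma n\,,\qquad(v-w|n)>0\,,
\end{equation}
because a straight line enters a ball at most once. Let $K_T(z,z_*)\in[0,|b|]$ be the $b$-measure of the set of $\sigma$ for which \eqref{Cyl} has a solution with $0\le t\le T$.

\begin{lemma}\label{L-Cyl}
For every $z$,
\[
\int_0^T\nu[|g|]^\sharp(t,z)dt\le\int K_T(z,z_*)\bar g(z_*)dz_*\le|b|\int\bar g(z_*)dz_*\,.
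\]
In particular $\|h\nu[|g|]\|\le|b|\,\|\bar h\|\,\|\bar g\|$.
\end{lemma}

\begin{proof}
For fixed $z,w,\sigma$, the map $(t,n)\mapsto x_*$ defined by \eqref{Cyl} is one-to-one, and $dx_*=\sigma^2(v-w|n)dtdn$.
\end{proof}

\subsection{Proof of \eqref{Gain}}

Since $\St[f,f]\in L^1$, the function $f^\sharp(\cdot,z)$ is absolutely continuous for a.e. $z$, after modification of $f$ on a null set. We set it equal to $0$ for the other $z$. Then $f\in C([0,T];L^1)$, and $\|f(T)\|<\infty$ by Fatou's lemma. Moreover
\[
\bar f\le G:=f_0+\int_0^T\St^+[f,f]^\sharp dt\,,\qquad\int Gdz=M+N(T)\,.
\]
By Lemma \ref{L-Cyl}, $\int_0^T\nu[f]^\sharp dt\le|b|(M+N(T))$ for every $z$. Hence Duhamel's formula
\begin{equation}\label{Duhamel}
f^\sharp(t)=e^{-\int_0^t\nu[f]^\sharp}f_0+\int_0^te^{-\int_s^t\nu[f]^\sharp}\,\St^+[f,f]^\sharp(s)ds
\end{equation}
implies that $G\le e^{|b|(M+N(T))}f^\sharp(T)$, so that $\|G\|<\infty$.

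By \eqref{GainLoss}, $\|f\nu[f]\|=\|\St^+[f,f]\|\le\|G\|$. This gives the continuity of $f$ in the weighted norm. It also allows us to take $\phi=\chi(v)\one_{t\le t_0}$ in \eqref{Weak}, and the exchange symmetry then shows that $\int\chi fdxdv$ is constant. Thus $\|f(T)\|=\|f_0\|$ and $\|G\|\le E$.

Finally, the point $x+tv$ spends a time at most $2A/|v|$ in a ball of radius $A$. The last integral in \eqref{Gain} is therefore at most $2A\|\bar f\|\le2AE$.

\subsection{Proof of \eqref{Div} and of Corollary \ref{C-Cons}}

Both $|\chi(v')|$ and $|\chi(v')-\chi(v)|$ are at most $\la v\ra^2+\la w\ra^2$, which is $\mu$-integrable by \eqref{Gain}. Hence $\mathcal I_\chi$ is a finite measure. A segment meets the ball $|v|\le A$ along a length at most $2A$, so that $\mathcal J_\chi$ is a finite measure on $\{|v|\le A\}$. For fixed $(t,v-w,n,\sigma,s)$, the points at which $\Phi$ is evaluated are translates of $(t,x,v)$. Both measures are therefore absolutely continuous.

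Let $\phi\in C^1$ be bounded. The quantity $\chi(v')-\chi(v)$ changes sign under the exchange, so that \eqref{Weak} gives
\[
\begin{aligned}
\int\chi\,\St[f,f]\phi=&\int\chi(v')(\phi(t,x,v')-\phi(t,x,v))d\mu
\\
&+\tfrac12\int(\chi(v')-\chi(v))(\phi(t,x,v)-\phi(t,y,w))d\mu\,.
\end{aligned}
\]
Write each difference of values of $\phi$ as an integral along a segment. For compactly supported $\phi$, the result is \eqref{Div}. For $\phi=\psi(t,x)$ with $\psi\in C^1_c$, it is
\[
\int\chi\,\St[f,f]dv=\nabla_x\cdot\int\mathcal I_\chi dv\,.
\]
Corollary \ref{C-Cons} follows on testing \eqref{Eq} against $\psi(t,x)\chi(v)$. This is legitimate by truncation in $v$ and dominated convergence, thanks to both bounds in \eqref{Gain}. \hfill$\Box$

\section{The Cauchy Problem: Proof of Theorem \ref{T-Global}}\label{sec:Cauchy}

In this section we take Theorem \ref{T-NoAcc} for granted. Fast molecules may collide with a probability of order one in an arbitrarily short time, so that we must use the loss term to obtain a contraction.

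\Step1 Let $F(t,x,v):=f_0(x-tv,v)$, and
\[
\omega(T):=\sup_{z=(x,v)}\la v\ra^{-2}\int K_T(z,z_*)\la w\ra^2f_0(z_*)dz_*\,.
\]
Then $\omega(T)\to0$ as $T\to0$. Indeed, the supremum over $|v|>A$ is at most $|b|\,\|f_0\|/A^2$. The supremum over $|v|\le A$ tends to $0$, because $\la w\ra^2f_0$ is integrable, $K_T\le|b|$, and $\int K_Tdx_*\le\pi R^2|b|\,|v-w|T$. By exchange and Lemma \ref{L-Cyl},
\begin{equation}\label{Small}
\|F\nu[|h|]\|=\int|h|\,\nu[\la\cdot\ra^2F]\le\omega(T)\|\bar h\|\,.
\end{equation}

\Step2 Consider case (P), and let $q:=1-e^{-|b|M}<1$. Denote by $h=\mathcal TS$ the solution of
\[
(\partial_t+v\cdot\nabla_x+\nu[F])h=S\,,\qquad h|_{t=0}=0\,.
\]
The operator $\mathcal T$ preserves positivity. Since $\int_0^T\nu[F]^\sharp dt\le|b|M$, Duhamel's formula gives
\begin{equation}\label{Damp}
\|\bar h\|\le\|S\|\,,\qquad\|h\nu[F]\|\le q\|S\|\,.
\end{equation}
The function $f=F+h$ satisfies \eqref{Eq} if and only if
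\[
S=\Gamma(S):=\St[F,F]+\left(\St^+[h,F]+\St^+[F,h]-F\nu[h]\right)+\St[h,h]\,.
\]
By \eqref{GainLoss}, \eqref{Small}, \eqref{Damp} and Lemma \ref{L-Cyl}, one has $\|\Gamma(0)\|\le2\omega(T)\|f_0\|$, and the Lipschitz constant of $\Gamma$ on the ball $\|S\|\le\eta$ is at most $q+2\omega(T)+4|b|\eta$. Choose $\eta$, and then $T$, so that
\[
q+2\omega(T)+4|b|\eta\le\tfrac{1+q}2\,,\qquad2\omega(T)\|f_0\|\le\tfrac{1-q}2\eta\,.
\]
These choices do not depend on $Y$. The map $\Gamma$ is then a contraction of the ball, and has a unique fixed point there.

The corresponding $f$ is nonnegative. Indeed $f_-\le|h|$, $f_+\le F+|h|$, and
\[
(\partial_t+v\cdot\nabla_x+\nu[F])f_-\le\Sigma:=\St^+[f_-,F+|h|]+\St^+[F+|h|,f_-]+f_-\nu[|h|]\,.
\]
Thus $\|\Sigma\|<\infty$ and $f_-\le\mathcal T\Sigma$. The same estimates give $\|\Sigma\|\le(q+\omega(T)+3|b|\eta)\|\Sigma\|$, so that $\Sigma=0$. Hence $f$ is a solution on $[0,T]$.

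Conversely, let $f$ be any solution. By section \ref{sec:ProofCurrents} and Lemma \ref{L-Cyl}, the function $S:=\St[f,f]+(f-F)\nu[F]$ has finite norm. On a short enough time interval it belongs to the ball, and so it is the fixed point. Since solutions are continuous in time, restarting the argument gives uniqueness on any interval.

\Step3 Consider case (D). For $0\le\rho\in L^1((0,T)\times\bR^3)$, let $Y^\rho$ be given by \eqref{CaseD} with $\rho$ in place of $\rho_f$. Let $\Gamma^\rho$, $S^\rho$ and $f^\rho$ be the objects obtained in Step 2 with this factor. We apply Schauder's theorem to the map $\rho\mapsto\int f^\rho dv$.

This map is continuous. If $\rho_j\to\rho$ in $L^1$, then along a subsequence $Y^{\rho_j}\to Y^\rho$ a.e. for $dtdxdn\,b(d\sigma)$. By dominated convergence, $\Gamma^{\rho_j}(S)\to\Gamma^\rho(S)$ for each $S$. The contraction being uniform, $S^{\rho_j}\to S^\rho$, and then $f^{\rho_j}\to f^\rho$ in $L^1$.

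Its range is relatively compact. The $k$-th Picard iterate of $\Gamma^\rho$, started from $0$, converges to $S^\rho$ uniformly in $\rho$. It is dominated by the $k$-th iterate of the scheme in which $Y=1$, all signs are positive and the damping in $\mathcal T$ is removed. This majorant is independent of $\rho$, and has finite norm by \eqref{GainLoss} and Lemma \ref{L-Cyl}. With \eqref{Damp}, it follows that $f^\rho$ and $(\partial_t+v\cdot\nabla_x)f^\rho$ are dominated by fixed integrable functions, up to errors which are arbitrarily small in $L^1$, uniformly in $\rho$. Both families are therefore weakly relatively compact in $L^1((0,T)\times\bR^6)$. Under this condition, the velocity averaging lemma (\cite{GLPS}, and section IV of \cite{DL}) asserts that the family $\int f^\rho dv$ is relatively compact in $L^1((0,T)\times\bR^3)$.

The map thus has a fixed point, which provides a solution on $[0,T]$.

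\Step4 In either case, Zorn's lemma gives a solution on a half-open interval $[0,T)$ which has no proper extension. Suppose that $T<\infty$. Then $\|f(t)\|=\|f_0\|$ for $t<T$, and $N(T)<\infty$ by Theorem \ref{T-NoAcc}. Hence $f$ is a solution on $[0,T]$, and it can be continued from $f(T)$ by Step 2 or Step 3. This contradiction shows that $T=\infty$. \hfill$\Box$

\section{The Motion of a Tagged Molecule}\label{sec:Tagged}

From now on, $f$ is as in Theorem \ref{T-NoAcc}, and $Y$ is regarded as a given function. The measure $\mu$ is defined on the collisions with $0<t<T$.

\subsection{Paths and Encounters}

Let $\bP_{s,z}$ be the law of the following right-continuous Markov process $\gamma=(X,V)$ on $[s,T)$, started from $z$. The molecule moves freely, and jumps at the rate $\nu[f](t,X,V)$. At a jump, $(w,n,\sigma)$ is drawn with probability proportional to the integrand of $\nu[f]$, and the velocity changes from $v$ to $v'$. Each jump is thus a collision $c$, and we call $u=|v'-v|$ its \textit{size}.

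For $T'<T$, each flight lasts until $T'$ with probability at least $e^{-|b|(M+N(T'))}$. Hence jumps can accumulate only at $T$.

Let $\bP:=\int f_0(z)\bP_{0,z}dz$, a measure of total mass $M$. Splitting according to the number of jumps, one sees that the density $g(t)$ of $\gamma(t)$ under $\bP$ is the sum of the Duhamel series of the linear equation $(\partial_t+v\cdot\nabla_x)g=\St[g,f]$. It is the smallest nonnegative solution, so that $g\le f$ by \eqref{Duhamel}. Both functions have mass $M$, and so $g=f$. Consequently
\begin{equation}\label{Jumps}
\int\sum_{\text{jumps}}\phi(c)\,d\bP=\int\phi\,d\mu\,.
\end{equation}

An \textit{encounter} of a path $\gamma$ with a pair $(\gamma_*,\sigma)$ is a time $t$ such that
\[
X_*(t)-X(t)=\sigma n\ \text{ for some }n\in\mathbf S^2\,,\qquad u:=(V(t-)-V_*(t-)|n)>0\,.
\]
It determines a collision $c=(t,X(t),V(t-),V_*(t-),n,\sigma)$. Neither path is required to jump at that time.

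\begin{lemma}\label{L-Enc}
For every free trajectory $t\mapsto(x+tv,v)$, every $\sigma$ and every $\phi\ge0$,
\[
\int\sum_{\rm encounters}\phi(t,n,w)\,\bP(d\gamma_*)=\int\phi(t,n,w)f(t,x+tv+\sigma n,w)u_+\sigma^2dtdndw\,.
\]
\end{lemma}

\begin{proof}
By \eqref{Jumps} and \eqref{Weak}, the flights of $\gamma_*$ which start at time $s$ on the free trajectory with coordinates $z_*$ have the intensity
\[
\left(f_0(z_*)\delta_0(ds)+\St^+[f,f]^\sharp(s,z_*)ds\right)dz_*\,.
\]
Such a flight can produce an encounter only at the time $t=t(z_*)$ given by \eqref{Cyl}. If $s<t<T$, it does so with probability $\exp(-\int_s^t\nu[f]^\sharp(r,z_*)dr)$. By \eqref{Duhamel}, the left-hand side equals $\int\phi\,f^\sharp(t(z_*),z_*)dz_*$. One concludes with the change of variables of Lemma \ref{L-Cyl}.
\end{proof}

Applying this lemma to each flight of $\gamma$, we obtain
\begin{equation}\label{Pairs}
\int\phi\,d\mu=\iiint\sum_{\text{encounters}}Y\phi(c)\,\bP(d\gamma)\bP(d\gamma_*)b(d\sigma)\,.
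\end{equation}

Let $dJ:=|dV|$ be the measure which gives to each jump time the size of the jump. We denote by $J(s,t)$ the mass of the \textit{open} interval $(s,t)$, and use the same convention for other measures on the time axis. For an interval $I$ and a velocity scale $U>0$, set
\[
\theta_{I,U}(\gamma):=\sum_{\text{jumps in }I}\min(\tfrac uU,1)\,,\qquad d\mu_{I,U}:=\min(\tfrac uU,1)\one_{t\in I}\,d\mu\,,
\]
and let $\Theta(I,U):=\int\theta_{I,U}d\bP$ be the total mass of $\mu_{I,U}$.

\begin{lemma}\label{L-Return}
If $t'<t$ are encounters of $\gamma$ with $(\gamma_*,\sigma)$, the value of $u$ at time $t$ satisfies $u\le J(t',t)+J_*(t',t)$. Consequently
\begin{equation}\label{Return}
\sum_{{\rm encounters\ in\ }I}\min(\tfrac uU,1)\le1+\theta_{I,U}(\gamma)+\theta_{I,U}(\gamma_*)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $n'$ and $n$ be the unit vectors at times $t'$ and $t$. The mean value $\bar w$ of $V_*-V$ over $(t',t)$ is $\sigma(n-n')/(t-t')$, so that $(n|\bar w)\ge0$. Hence
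\[
u\le|\bar w-(V_*-V)(t-)|\le J(t',t)+J_*(t',t)\,.
\]
To obtain \eqref{Return}, apply this to consecutive encounters and use the subadditivity of $\min(\cdot,1)$.
\end{proof}

\subsection{The Escape Estimate}

The next proposition is the key to Theorem \ref{T-NoAcc}. Its assumption allows infinitely many collisions in the gas, and its conclusion holds for every initial state.

\begin{proposition}\label{P-Escape}
There exist $\eps\in(0,1]$ and $c_0,C_0>0$, depending only on $M$ and $|b|$, with the following property. If $\Theta((t,T),U)\le\eps$, then for all $s\in[t,T)$ and all $z\in\bR^6$,
\[
\bP_{s,z}\left(J(s,T)\le\tfrac18U\right)\ge c_0\,,\qquad\bE_{s,z}\left[\theta_{(s,T),U}^2\right]\le C_0\,.
\]
\end{proposition}

The second bound follows from the first. Restart the process each time the sum of the sizes of its jumps since the last restart exceeds $U/8$. By the strong Markov property, the number of stages is dominated by a geometric variable of parameter $c_0$. Each stage contributes at most $9/8$ to $\theta_{(s,T),U}$.

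We prove the first bound in seven steps. All expectations refer to $\bP_{s,z}$.

\Step1 \textit{Partners.} For each path $\gamma_*$, cut $(s,T)$ at the times of its jumps of size $>U$, each such time belonging to the piece on its left. A \textit{partner} $p$ consists of a path $\gamma_*$, a radius $\sigma$ and one of these pieces. An encounter with $p$ is an encounter with $(\gamma_*,\sigma)$ during that piece. We write $V_p$ for $V_*$, and $dJ_p$ for the restriction of $dJ_*$ to the interior of the piece.

Partners carry the measure $\fm$ induced by $\bP\otimes b$ and by counting the pieces. Set $d\Lambda:=\int dJ_p\,\fm(dp)$. By \eqref{Jumps}, $\Lambda$ has no atom, and
\[
\fm(\text{all partners})\le m:=|b|(M+1)\,,\qquad\Lambda(s,T)\le|b|U\eps\,.
\]
By Lemma \ref{L-Enc}, the partners encountered by a given path at a given time form an $\fm$-null set. Such sets will be ignored.

Lemma \ref{L-Enc} also identifies the jump kernel of $\gamma$ with the image of $\fm$ by the encounters, weighted by $Y$. By disintegration, we can therefore mark each jump with a partner encountered at that time, for which $w=V_p(r-)$, without changing the law of $\gamma$. Let $(\cF_r)$ be the filtration of the marked process. The compensator of the marked jumps is $\int\sum_{\text{encounters }r}Y\delta_{(r,p)}\fm(dp)$. Since $Y\le1$, for each predictable $H\ge0$,
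\begin{equation}\label{Comp}
\bE\sum_{\text{jumps }(r,p)}H(r,p)\le\bE\int\sum_{\text{encounters $r$ with }p}H(r,p)\,\fm(dp)\,.
\end{equation}

\Step2 \textit{New partners.} Let $\cC(\alpha,r)$ be the set of partners encountered by $\gamma$ in $(\alpha,r)$. Let $\zeta(\alpha)$ be the time $r$ of the first jump after $\alpha$ whose partner is not in $\cC(\alpha,r)$, with $\zeta(\alpha):=T$ if there is none.

Let $\alpha$ be a stopping time. Each partner has only one first encounter after $\alpha$. The compensator $B_r$ of the jumps just described is therefore at most $m$, and it is continuous. Since $\one_{r<\zeta(\alpha)}e^{B_r}$ is a martingale for $r\ge\alpha$,
\begin{equation}\label{Surv}
\bP_{s,z}(\zeta(\alpha)<T\,|\,\cF_\alpha)\le1-e^{-m}\,.
\end{equation}
We shall prove that
\begin{equation}\label{Key}
\bE J(s,\zeta(s))\le C_m\Lambda(s,T)\,,
\end{equation}
where $C_m$ depends only on $m$. By Markov's inequality, this gives
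\[
\bP_{s,z}(J(s,T)\le\tfrac18U)\ge e^{-m}-8C_m|b|\eps\,,
\]
and the proposition follows with $c_0=\frac12e^{-m}$ and $\eps$ small enough.

In proving \eqref{Key}, we may suppress all jumps after the $j_0$-th, and let $j_0\to\infty$ at the end. This preserves \eqref{Comp} and \eqref{Surv}, and makes the left-hand side of \eqref{Key} finite. Indeed, by Lemma \ref{L-Return}, the size of a jump $(r,p)$ with $r<\zeta(s)$ is at most $J(s,r)+J_p(r',r)$, where $r'$ is the preceding encounter with $p$. By \eqref{Comp}, the sum of the terms $J_p(r',r)$ has expectation at most $\Lambda(s,T)$. Hence $\bE J(s,\zeta(s))\le2^{j_0}\Lambda(s,T)$.

\Step3 \textit{A tree of jumps.} The definition of $\zeta$ shows that
\begin{equation}\label{Nest}
\alpha<\alpha'<\zeta(\alpha)\implies\zeta(\alpha')\le\zeta(\alpha)\,.
\end{equation}
Until Step 7, $\alpha$ is either $s$ or the time of the $j$-th jump, for some fixed $j$. In the latter case we work on the event $\{\alpha<\zeta(s)\}\in\cF_\alpha$. Let $r_1$ be the first jump time after $\alpha$ (or $T$ if there is none), and set
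\[
r_{l+1}:=\zeta(r_l)\,,\qquad A_l:=\{r_l<\zeta(\alpha)\}\in\cF_{r_l}\,,\qquad l\ge1\,.
\]
On $A_l$, we call $r_l$ a \textit{child} of $\alpha$, and we denote its size by $u_l$. By \eqref{Nest}, the interval $(\alpha,r_1)$ and the intervals $[r_l,r_{l+1})$ attached to the children form a partition of $(\alpha,\zeta(\alpha))$. By \eqref{Surv},
\begin{equation}\label{Kill}
\bP_{s,z}(A_{l+1}|\cF_{r_l})\le(1-e^{-m})\one_{A_l}\,.
\end{equation}
Define
\[
\cD_\alpha(r):=\cC(\alpha,r)\ \text{ on }(\alpha,r_1]\,,\qquad\cD_\alpha(r):=\cC(\alpha,r)\setminus\cC(r_l,r)\ \text{ on }(r_l,r_{l+1}]\,.
\]
On $A_{l+1}$, the partner $p_{l+1}$ of the jump $r_{l+1}$ belongs to $\cC(\alpha,r_l)$, and this jump occurs at its first encounter after $r_l$. Denote by $r^p$ the first encounter with $p$ after $r_l$. Then \eqref{Comp} gives
\begin{equation}\label{Comp2}
\bE\left[\one_{A_{l+1}}H(r_{l+1},p_{l+1})\right]\le\bE\left[\one_{A_l}\int_{\cC(\alpha,r_l)}\one_{r^p\le r_{l+1}}H(r^p,p)\fm(dp)\right]\,.
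\end{equation}
Each $p$ contributing to the right-hand side lies in $\cD_\alpha(r)$ for all $r\in(r_l,r^p]$.

\Step4 \textit{A deterministic bound.} Lemma \ref{L-Return} alone would allow the sizes $u_l$ to grow too fast. We improve on it by observing that a jump projects the velocity orthogonally on a half-space.

Let $v_0:=V(\alpha)$. For a partner $p$, let $t_p$ be its first encounter after $\alpha$, with unit vector $n_p$, and set
\[
w_p:=V_p(t_p)-v_0\,,\qquad h_p^1:=(n_p|w_p)_-\,,\qquad h_p^2:=|w_p|\,.
\]
Consider a later encounter $r$ with $p$, with unit vector $n$. We claim that
\begin{equation}\label{Thresh}
(n|w_p)_-\le\sum_{i=1,2}h_p^i\one_{h_p^i\le2\varrho}\qquad\text{whenever }\varrho\ge\sup_{(\alpha,r)}|V-v_0|+J_p(t_p,r)\,.
\end{equation}
Indeed $\sigma(n-n_p)=(r-t_p)(w_p+e)$ with $|e|\le\varrho$. If $h_p^2\le2\varrho$, the claim is obvious. Otherwise $(w_p+e|w_p)\ge0$, so that $(n|w_p)\ge(n_p|w_p)\ge-h_p^1$. This settles the case $h_p^1\le2\varrho$. Finally, if $h_p^1>2\varrho$, the identity $(n+n_p|w_p+e)=0$ gives $(n|w_p)\ge h_p^1-2\varrho>0$.

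Next, at a jump, the component of $v-v_0$ along $n$ decreases to $(w-v_0|n)$, and its other components are unchanged. Therefore
\begin{equation}\label{Proj}
\max(u,|v'-v_0|)\le|v-v_0|+(w-v_0|n)_-\,.
\end{equation}
Set $W_1:=u_1>0$ on $A_1$. On $A_{l+1}$, with $p=p_{l+1}$, set
\[
\begin{aligned}
W_{l+1}&:=W_l+\kappa_l+9S_l\,,
\\
\kappa_l&:=\sum_{i=1,2}h_p^i\one_{h_p^i\le4W_l}\,,\qquad S_l:=J(r_l,r_{l+1})+J_p(t_p,r_{l+1})\,.
\end{aligned}
\]
Then
\begin{equation}\label{Wl}
u_l\le W_l\quad\text{ and }\quad\sup_{[\alpha,r_l]}|V-v_0|\le W_l\qquad\text{on }A_l\,.
\end{equation}
To pass from $l$ to $l+1$, use \eqref{Thresh} with $\varrho=W_l+S_l$, and the elementary inequality $h\one_{h\le2\varrho}\le h\one_{h\le4W_l}+4S_l$. At the jump $r_{l+1}$, they give
\[
(w-v_0|n)_-\le\kappa_l+8S_l+J_p(t_p,r_{l+1})\,.
\]
Since $|v-v_0|\le W_l+J(r_l,r_{l+1})$, the induction follows from \eqref{Proj}.

\Step5 \textit{A contraction.} On $A_l$, define the $\cF_{r_l}$-measurable quantities
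\[
\lambda_l:=\int\sum_{i=1,2}\min\Big(\frac{h_p^i}{4W_l},1\Big)\fm(dp)\,,\qquad\lambda_l^0:=\sum_{i=1,2}\int_{\{h_p^i\le4W_l\}}\frac{h_p^i}{4W_l}\,\fm(dp)\,,
\]
where $h_p^i$ is replaced with $+\infty$ if $p\notin\cC(\alpha,r_l)$. Then $0\le\lambda_l\le2m$. From $l$ to $l+1$, the terms with $h_p^i\le4W_l$ are multiplied by $W_l/W_{l+1}$, and the others do not increase. Since $\kappa_l\le8W_l$,
\begin{equation}\label{Lam}
\lambda_{l+1}\le\lambda_l-\lambda_l^0\frac{\kappa_l}{9W_l}\qquad\text{on }A_{l+1}\,.
\end{equation}
Let $K:=72e^m$ and $\Psi_l:=W_le^{K\lambda_l}$. We claim that, on $A_l$,
\begin{equation}\label{Contr}
\bE\left[\one_{A_{l+1}}(W_l+\kappa_l)e^{K\lambda_{l+1}}\,\big|\,\cF_{r_l}\right]\le(1-\tfrac12e^{-m})\Psi_l\,.
\end{equation}
Suppose first that $\lambda_l^0\le\frac18e^{-m}$. By \eqref{Comp2}, $\bE[\one_{A_{l+1}}\kappa_l|\cF_{r_l}]\le4W_l\lambda_l^0\le\frac12e^{-m}W_l$, and \eqref{Contr} follows from \eqref{Kill} and $\lambda_{l+1}\le\lambda_l$. If instead $\lambda_l^0>\frac18e^{-m}$, then \eqref{Lam} gives
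\[
(W_l+\kappa_l)e^{K\lambda_{l+1}}\le\Psi_l(1+\kappa_l/W_l)e^{-\kappa_l/W_l}\le\Psi_l\,,
\]
and \eqref{Contr} follows from \eqref{Kill} again.

Let $L>0$, to be chosen later, and introduce the nonincreasing weight
\[
\varphi_\alpha(r):=e^{-L\fm(\cC(\alpha,r))}\le1\,,\qquad\varphi^l:=\one_{A_l}\varphi_\alpha(r_l)\,.
\]
By \eqref{Contr},
\[
\bE[\varphi^{l+1}\Psi_{l+1}]\le(1-\tfrac12e^{-m})\bE[\varphi^l\Psi_l]+9e^{2mK}\bE[\varphi^{l+1}S_l]\,.
\]
Summing in $l$ and using \eqref{Wl}, we find that
\begin{equation}\label{Gen1}
\sum_{l\ge1}\bE[\varphi^lu_l]\le18e^{m+2mK}\Big(\bE[\one_{A_1}u_1]+\sum_{l\ge1}\bE[\varphi^{l+1}S_l]\Big)\,.
\end{equation}

\Step6 \textit{The source terms.} Set
\[
\begin{aligned}
I_\alpha&:=\sum_{l\ge1}\one_{A_l}\int_{(r_l,r_{l+1})}\varphi_\alpha(r)\fm(\cD_\alpha(r))dJ(r)\,,
\\
I'_\alpha&:=\int_{(\alpha,\zeta(\alpha))}\fm(\cD_\alpha(r))d\Lambda(r)+\int\!\!\int_{(\alpha,\zeta(\alpha))}\one_{p\in\cD_\alpha(r)}dJ_p(r)\fm(dp)\,,
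\end{aligned}
\]
and $\Lambda_l:=\int_{\cC(\alpha,r_l)}J_p(t_p,r_l)\fm(dp)$. Observe that $\Lambda_1\le I'_\alpha$.

The path has no jump in $(\alpha,r_1)$. On $A_1$, Lemma \ref{L-Return} therefore gives $u_1\le J_p(r',r_1)$, where $p$ is the partner of $r_1$ and $r'>\alpha$ is the preceding encounter with $p$. By \eqref{Comp},
\[
\bE[\one_{A_1}u_1]\le\bE\Lambda_1\le\bE I'_\alpha\,.
\]
Next we apply \eqref{Comp2} with $H(r,p)$ equal to $\int_{(r_l,r)}\varphi_\alpha dJ$, to $J_p(r_l,r)$, and to $J_p((t_p,r_l])$. Recalling that $\Lambda$ has no atom, we obtain
\[
\sum_{l\ge1}\bE[\varphi^{l+1}S_l]\le\bE I_\alpha+\bE I'_\alpha+\sum_{l\ge1}\bE[\one_{A_l}\Lambda_l]\,.
\]
Finally $\Lambda_{l+1}\le\Lambda_l+\Lambda(r_l,r_{l+1})$. By \eqref{Kill}, and by \eqref{Comp2} with $H=\Lambda(r_l,r)$,
\[
\bE[\one_{A_{l+1}}\Lambda_{l+1}]\le(1-e^{-m})\bE[\one_{A_l}\Lambda_l]+\bE\Big[\one_{A_l}\int_{(r_l,r_{l+1})}\fm(\cD_\alpha(r))d\Lambda(r)\Big]\,,
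\]
so that $\sum_l\bE[\one_{A_l}\Lambda_l]\le2e^m\bE I'_\alpha$. Inserting these bounds in \eqref{Gen1} gives
\begin{equation}\label{Gen2}
\bE\sum_{r\text{ child of }\alpha}\varphi_\alpha(r)J(\{r\})\le C'_m\,\bE[I_\alpha+I'_\alpha]\,.
\end{equation}
The constant $C'_m$ depends on $m$, but not on $L$. We choose $L:=C'_m$.

\Step7 \textit{Summation over the tree.} We now add the inequalities \eqref{Gen2} for all $\alpha$. Given $r\in(s,\zeta(s))$, let $s=\alpha_0<\dots<\alpha_k$ be the times $\alpha$ such that $\alpha<r<\zeta(\alpha)$. By \eqref{Nest}, $\alpha_{i+1}$ is a child of $\alpha_i$. If $r$ is a jump time, it is a child of $\alpha_k$, and of no other $\alpha$. Set $m_i:=\fm(\cC(\alpha_i,r))$, so that $m\ge m_0\ge\dots\ge m_k$. One has
\[
\cD_{\alpha_i}(r)=\cC(\alpha_i,r)\setminus\cC(\alpha_{i+1},r)\quad\text{for }i<k\,,\qquad\cD_{\alpha_k}(r)\subset\cC(\alpha_k,r)\,.
\]
These sets are disjoint, and so $\sum_\alpha I'_\alpha\le(m+1)\Lambda(s,T)$.

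The size of a jump at time $r$ has the coefficient $e^{-Lm_k}$ in the sum of the left-hand sides of \eqref{Gen2}. Its coefficient in $L\sum_\alpha I_\alpha$ is
\[
L\sum_{i<k}(m_i-m_{i+1})e^{-Lm_i}\le\int_{m_k}^{m_0}Le^{-L\tau}d\tau\le e^{-Lm_k}-e^{-Lm}\,.
\]
Since $\bE J(s,\zeta(s))$ is finite, we may subtract, and we arrive at
\[
e^{-Lm}\,\bE J(s,\zeta(s))\le L(m+1)\Lambda(s,T)\,.
\]
This is \eqref{Key}, and the proof of Proposition \ref{P-Escape} is complete. \hfill$\Box$

\section{Collisions do not Accumulate: Proof of Theorem \ref{T-NoAcc}}\label{sec:NoAcc}

The plan is as follows. If collisions accumulate at time $T$, two molecules leaving a typical late collision must have orthogonal relative position and velocity at time $T$. The escape estimate then rules out large jumps. Conservation of energy shows next that the small jumps have almost no net effect on the velocities, and this contradicts the virial inequality.

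\subsection{The Virial Inequality}

Let $a(x):=x/\la x\ra$ and $\mathcal A(c):=(a(y)-a(x)|n)$. The field $a$ is the gradient of a strictly convex function. Hence $0<\mathcal A\le2$, and $\mathcal A$ has a positive lower bound on each set of the form $\{|x|\le A+R,\ \sigma\ge\sigma_0\}$ with $\sigma_0>0$.

Let $\delta_A:=\bP(\sup_{t<T}|X|>A)$. Since $\int\!\int_0^T|V|dtd\bP\le T\|f_0\|$, one has $\delta_A\to0$ as $A\to\infty$. At an encounter with $|x|>A+R$, both paths satisfy $\sup|X|>A$. Writing $\Theta=\Theta(I,U)$, we deduce from \eqref{Pairs} and \eqref{Return} that
\begin{equation}\label{Remote}
\begin{aligned}
\mu_{I,U}(|x|>A+R)&\le|b|\,\delta_A\,(M+2\Theta)\,,
\\
\mu_{I,U}(\sigma<\sigma_0)&\le b((0,\sigma_0))M(M+2\Theta)\,.
\end{aligned}
\end{equation}
Hence, for each $\eta>0$, there exists $C_\eta$, independent of $I\subset(0,T)$ and of $U$, such that
\begin{equation}\label{Vir}
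\Theta(I,U)\le\eta\,(M+2\Theta(I,U))+C_\eta\int\mathcal A\,d\mu_{I,U}\,.
\end{equation}

The quantity $(a(X)|V)$ is nondecreasing along flights, and changes by $-u(a(x)|n)$ at a jump. By \eqref{Jumps} and the exchange symmetry, for $T'<T$,
\[
\tfrac12\int_{t<T'}u\,\mathcal A\,d\mu=-\int_{t<T'}u(a(x)|n)d\mu\le\int(|V(0)|+|V(T')|)d\bP\le\|f_0\|\,.
\]
We use \eqref{Vir} with $I=(0,T')$, $U=1$ and $\eta=\frac14$, and let $T'\to T$. This gives $\Theta((0,T),1)<\infty$, and therefore $\Theta((0,T),U)<\infty$ for all $U>0$. In particular, $\bP$-a.e. path satisfies $J(0,T)<\infty$, and has a limit $(\hat X,\hat V)$ at time $T$.

\subsection{Choice of the Velocity Scale}

Suppose from now on that $\mu$ has infinite mass. For each $t<T$, the function $U\mapsto\Theta((t,T),U)$ is continuous, tends to $+\infty$ as $U\to0$, and tends to $0$ as $U\to\infty$. Choose $U=U(t)$ such that
\[
\Theta((t,T),U)=\eps\,,
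\]
with $\eps$ as in Proposition \ref{P-Escape}. We take $t$ so close to $T$ that $T-t\le1$ and $U\le1$. The symbol $o(1)$ refers to the limit $t\to T$, and the time of a collision is henceforth denoted by $s$.

We abbreviate $\mu_t:=\mu_{(t,T),U}$ and $\theta:=\theta_{(t,T),U}$. Proposition \ref{P-Escape} gives
\begin{equation}\label{L2}
\int\theta^2d\bP\le C_0M\,.
\end{equation}

We attach to each collision two independent outgoing paths, by setting
\[
d\tilde\mu_t(c,\gamma',\gamma'_*):=d\mu_t(c)\,\bP_{s,(x,v')}(d\gamma')\,\bP_{s,(y,w')}(d\gamma'_*)\,.
\]
This measure has mass $\eps$, and is invariant under the exchange of the two molecules. By \eqref{Jumps} and the strong Markov property,
\begin{equation}\label{Palm}
\int H(c,\gamma')d\tilde\mu_t=\int\sum_{\text{jumps in }(t,T)}\min(\tfrac uU,1)H(c,\gamma|_{[s,T)})\,d\bP\,.
\end{equation}
Let $J'$, $\theta'$ and $\hat V'$ be the values of $J(s,T)$, $\theta_{(s,T),U}$ and $\hat V$ for the path $\gamma'$, and likewise for $\gamma'_*$. By Proposition \ref{P-Escape},
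\begin{equation}\label{L2bis}
\int(\theta')^2d\tilde\mu_t=\int(\theta'_*)^2d\tilde\mu_t\le C_0\eps\,.
\end{equation}

\subsection{The Final State of the Outgoing Paths}

Write $\gamma\perp\gamma_*$ if both paths have limits at time $T$, and $(\hat X_*-\hat X|\hat V_*-\hat V)=0$.

\begin{lemma}\label{L-Types}
There is a countable family of disjoint measurable sets of final states, called types, which contains the final state of $\bP$-a.e. path, and has the following property. For any two types, either $\gamma\perp\gamma_*$ for all paths of these types, or this holds for $\bP\otimes\bP$-almost no pair of paths of these types.
\end{lemma}

In the first case, we call the two types orthogonal.

\begin{proof}
The relation $\perp$ is orthogonality, for a symmetric bilinear form on $\bR^8$, of the vectors $(1,\hat X,\hat V,(\hat X|\hat V))$. Let $\varpi$ be the distribution of this vector under $\bP$.

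We proceed by induction on $d=1,\dots,8$. Suppose that the part of $\varpi$ which has not yet been removed vanishes on all linear subspaces of dimension $<d$. It then charges at most countably many subspaces of dimension $d$, since their pairwise intersections are null. We remove these subspaces one after the other, and call a type the new set removed each time. In the end, all of $\varpi$ is removed. Each type $Z$ lies in a subspace $L_Z$, and $\varpi(Z\cap L')=0$ for every proper subspace $L'$ of $L_Z$.

If $L_Z$ and $L_{Z'}$ are orthogonal, the first alternative holds. Otherwise $L_Z\cap L_{Z'}^\perp$ is a proper subspace of $L_Z$. For a.e. $\xi\in Z$, the subspace $\xi^\perp\cap L_{Z'}$ is then proper in $L_{Z'}$, and meets $Z'$ in a null set.
\end{proof}

\begin{lemma}\label{L-Orth}
One has $\tilde\mu_t(\gamma'\not\perp\gamma'_*)=o(1)$.
\end{lemma}

\begin{proof}
Let $\pi_Z(s,z)$ be the $\bP_{s,z}$-probability that the path has type $Z$. This function is continuous along free trajectories, since the jump rate is locally integrable along them. Moreover, $\pi_Z(s,\gamma(s))$ is the conditional probability of type $Z$ given the past. By the martingale convergence theorem, $\pi_Z(s,\gamma(s\pm))\to1$ as $s\to T$, for a.e. path of type $Z$.

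Fix $\eta\in(0,\frac12)$. Say that $z$ \textit{predicts} $Z$ at time $s$ if $\pi_Z(s,z)>1-\eta$; a state predicts at most one type. Call a path \textit{regular} if $\gamma(s-)$ and $\gamma(s)$ predict its type for all $s\in(t,T)$. The irregular paths have measure $o(1)$.

Call a collision \textit{good} if $(x,v)$ and $(x,v')$ predict the same type, $(y,w)$ and $(y,w')$ predict the same type, and these two types are orthogonal.

A jump which violates the first condition belongs to an irregular path. By \eqref{Jumps}, \eqref{L2} and the Cauchy-Schwarz inequality, such collisions have $\mu_t$-measure $o(1)$. The same holds for the second condition, by exchange.

It remains to consider the collisions at which $(x,v)$ and $(y,w)$ predict types which are not orthogonal. By \eqref{Pairs} and \eqref{Return}, their $\mu_t$-measure is at most
\begin{equation}\label{Bad}
\iiint_{E_t}(1+\theta(\gamma)+\theta(\gamma_*))\,\bP(d\gamma)\bP(d\gamma_*)b(d\sigma)\,.
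\end{equation}
Here $E_t$ is the set of triples such that either one path is irregular, or the types are not orthogonal and there is an encounter in $(t,T)$. By Lemma \ref{L-Types}, a.e. pair whose types are not orthogonal satisfies $(\hat X_*-\hat X|\hat V_*-\hat V)\ne0$. For such a pair, $|X_*-X|$ is strictly monotone near $T$, and there is no encounter in $(t,T)$ for $t$ close enough to $T$. Hence $E_t$ has measure $o(1)$, and \eqref{Bad} is $o(1)$ by \eqref{L2}.

After a good collision, $\gamma'\perp\gamma'_*$ with probability at least $1-2\eta$. Thus $\tilde\mu_t(\gamma'\not\perp\gamma'_*)\le2\eta\eps+o(1)$, and $\eta$ is arbitrary.
\end{proof}

Let $\Omega_t:=\{\gamma'\perp\gamma'_*,\ \sigma\ge\sqrt{T-t}\}$. By Lemma \ref{L-Orth} and \eqref{Remote}, $\tilde\mu_t(\Omega_t^c)=o(1)$.

Set $\hat w:=\hat V'_*-\hat V'$. The final relative position of the outgoing paths is $\sigma n+(T-s)(\hat w+e)$, with $|e|\le J'+J'_*$. On $\Omega_t$ it is orthogonal to $\hat w$. Since $(\hat w+e|\hat w)\ge-\frac14|e|^2$, we conclude that
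\begin{equation}\label{Geo}
(n|\hat V'_*-\hat V')\le\tfrac14\sqrt{T-t}\,(J'+J'_*)^2\qquad\text{on }\Omega_t\,.
\end{equation}

\subsection{End of the Proof}

Call a jump \textit{large} if $u>U$, and \textit{small} otherwise.

\Step1 \textit{Large jumps are rare.} Consider a collision with $u>U$. By Proposition \ref{P-Escape}, one has $J',J'_*\le U/8$ with probability at least $c_0^2$. Since $(n|w'-v')=u$, the left-hand side of \eqref{Geo} is then larger than $3U/4$, whereas the right-hand side is at most $U/64$. This event is therefore disjoint from $\Omega_t$, and
\begin{equation}\label{NoLarge}
\mu_t(u>U)\le c_0^{-2}\tilde\mu_t(\Omega_t^c)=o(1)\,.
\end{equation}
Let $G$ be the set of paths with no large jump in $(t,T)$. Let $G'$ and $G'_*$ be the events that $\gamma'$, respectively $\gamma'_*$, has no large jump in $(s,T)$. By \eqref{NoLarge}, \eqref{Palm} and \eqref{L2},
\[
\bP(G^c)=o(1)\,,\qquad\tilde\mu_t((G')^c)=\tilde\mu_t((G'_*)^c)\le\int_{G^c}\theta\,d\bP=o(1)\,.
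\]

\Step2 \textit{The velocities hardly change.} At each jump of a path,
\[
|v-\hat V|^2-|v'-\hat V|^2=2u\,(n|\tfrac{v+w}2-\hat V)\,.
\]
Sum this identity over the small jumps in $(t,T)$ which are not followed by any large jump. The sum telescopes. It is nonnegative, and equal to $|V(t)-\hat V|^2$ on $G$. Set
\[
\xi:=\one_{u\le U}\one_{G'}\frac{(n|\frac{v+w}2-\hat V')}U\,,\qquad\xi_*:=-\one_{u\le U}\one_{G'_*}\frac{(n|\frac{v+w}2-\hat V'_*)}U\,.
\]
Since $(n|\frac{v+w}2-v')=u/2$, one has $|\xi|\le1+\theta'$, and likewise $|\xi_*|\le1+\theta'_*$. By \eqref{Palm} and the exchange symmetry,
\[
U^{-2}\int_G|V(t)-\hat V|^2d\bP\le2\int\xi\,d\tilde\mu_t=\int(\xi+\xi_*)d\tilde\mu_t\,.
\]
On $\Omega_t\cap G'\cap G'_*$, one has $J'=U\theta'$ and $J'_*=U\theta'_*$, so that \eqref{Geo} gives
\[
\xi+\xi_*\le\tfrac14\sqrt{T-t}\,(\theta'+\theta'_*)^2\,.
\]
The complement of this set has $\tilde\mu_t$-measure $o(1)$. By \eqref{L2bis} and the Cauchy-Schwarz inequality,
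\begin{equation}\label{Still}
U^{-2}\int_G|V(t)-\hat V|^2d\bP=o(1)\,.
\end{equation}

\Step3 \textit{The contradiction.} By \eqref{Jumps} and the exchange symmetry,
\[
\tfrac12\int_{u\le U}\mathcal A\,d\mu_t=\int\frac1U\sum_{\text{small jumps in }(t,T)}(a(x)|v'-v)\,d\bP\,.
\]
Outside $G$, the integrand on the right-hand side is at most $\theta$. On $G$, comparing $a(x)$ with $a(\hat X)$ shows that it is at most
\[
U^{-1}|V(t)-\hat V|+\theta\sup_{t<s<T}|a(X(s))-a(\hat X)|\,.
\]
The supremum is bounded by $2$, and tends to $0$ for a.e. path. By \eqref{Still}, \eqref{L2} and Step 1, the integral is therefore $o(1)$. Together with \eqref{NoLarge}, this gives $\int\mathcal A\,d\mu_t=o(1)$.

Letting $t\to T$ in \eqref{Vir}, with $I=(t,T)$ and $U=U(t)$, we find that $\eps\le\eta(M+2\eps)$ for every $\eta>0$. This is absurd. Hence $\mu$ has finite mass, which proves Theorem \ref{T-NoAcc}, and with it Theorem \ref{T-Global}. \hfill$\Box$

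\section{Conclusion}

For the Enskog-Boltzmann, soft sphere and Povzner-type equations, and for the Enskog equation with a bounded continuous factor, the conservative formulation of \cite{CCG} and the local conservation laws hold globally in time. The only requirement on the initial datum is that its mass and energy be finite.

Several questions are not settled here. We do not treat unbounded factors $Y$, or the general dependence on the relative velocity allowed by the abstract setting of \cite{CCG}. We prove uniqueness only in case (P), and within the class of Definition \ref{D-Sol}. The proof of Theorem \ref{T-NoAcc} is by contradiction, and gives no explicit bound on $N(T)$. It also uses the virial inequality, and so does not apply to a periodic box.

\end{document}
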